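\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Deformations of wonderful compactifications]{On the deformations of wonderful compactifications and of Fulton--MacPherson spaces}
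\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15; Secondary 14N20, 32G05, 05B35}
\keywords{Wonderful compactifications, configuration spaces, infinitesimal deformations, Kuranishi spaces, matroids}

\begin{abstract}
Let $Y_{\cG}$ be the wonderful compactification of a building set $\cG$ in a smooth variety $Y$. We describe the deformations of $Y_{\cG}$ and the cohomology of its tangent bundle in terms of $\cG$, in any characteristic. For the Fulton--MacPherson space $X[n]$ of a smooth projective variety of dimension at least two we get a closed formula for all the groups $H^i(X[n],T_{X[n]})$. In particular, $X[n]$ has the same deformations as $X$ if and only if $H^0(X,T_X)=0$ or $H^1(X,\cO_X)=0$. Over the complex numbers we determine the Kuranishi space of $X[n]$ for every such $X$ and every $n\geq 3$; it can be reducible when $X$ is unobstructed. Finally, we show that the deformations of the maximal wonderful model of a hyperplane arrangement of rank at least four are parametrized by the realization scheme of its matroid.
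\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
In \cite{FMP} W. Fulton and R. MacPherson constructed a compactification $X[n]$, with normal crossing boundary, of the space of $n$ distinct ordered points on a smooth projective variety $X$. Shortly afterwards C. De Concini and C. Procesi did the same for complements of linear subspace arrangements \cite{DCP}. Both are instances of the wonderful compactification $\pi:Y_{\cG}\to Y$ attached by L. Li \cite{Li} to a building set $\cG$ of subvarieties of a smooth variety $Y$. Its boundary $D$ has one component $D_G$ for each $G\in\cG$.

The deformations of these varieties have been studied in special cases. P. Hacking proved that $\overline{M}_{0,n}$ is rigid in characteristic zero \cite{Hac}, and B. Fantechi and A. Massarenti extended this to all characteristics and to Hassett's weighted spaces \cite{FM1,FM2}. P. Achinger and M. Zdanowicz showed that the blow-up of $\PP^m_{\mathbb{F}_p}$, $m\geq 3$, along all its rational linear subspaces does not lift to characteristic zero \cite{AZ}. The automorphisms of $X[n]$ were studied in \cite{Ma}. For the other standard compactification of a configuration space, the Hilbert scheme of points of a surface, deformations were computed by Fantechi \cite{Fan} and N. Hitchin \cite{Hi}. As far as we know, the corresponding problem had not been solved for $X[n]$, nor for general wonderful compactifications.

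In this paper we first treat arbitrary building sets, over an algebraically closed field of any characteristic and allowing deformations in mixed characteristic. By a deformation of $(Y,\cG)$ we mean a deformation of $Y$ together with deformations of the members of $\cG$ preserving their inclusions. Theorems \ref{defthm} and \ref{cxthm} give the following.

\begin{theoremn}
The deformations of $(Y_{\cG},D)$ are equivalent to those of $(Y,\cG)$, and $R\pi_*T_{Y_{\cG}}(-\log D)$ is represented by the complex
$$T_Y\longrightarrow\bigoplus_{G}N_G\longrightarrow\bigoplus_{G_1\supsetneq G_2}N_{G_1}|_{G_2}\longrightarrow\bigoplus_{G_1\supsetneq G_2\supsetneq G_3}N_{G_1}|_{G_3}\longrightarrow\cdots$$
The same holds for the variety $Y_{\cG}$ and for $T_{Y_{\cG}}$ once the divisors are removed from $\cG$.
\end{theoremn}

For a single smooth center this goes back to E. Horikawa \cite{Ho}; see also \cite{CvS}, \cite{LS} and \cite[Section 2]{FM2}. For the diagonals of $X^n$ the complex turns out to resolve a single sheaf, whose cohomology can be computed. The next statement collects Theorem \ref{fmcoh} and Corollary \ref{fmsame}.

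\begin{theoremn}
Let $X$ be a smooth projective variety of dimension at least two, and $n\geq 2$. There is an isomorphism of graded vector spaces
$$H^*(X[n],T_{X[n]})\cong H^*(X,T_X)\otimes\frac{H^*(X,\cO_X)^{\otimes n}}{H^{>0}(X,\cO_X)^{\otimes n}}.$$
In particular,
$$H^1(X[n],T_{X[n]})\cong H^1(X,T_X)\oplus\big(H^0(X,T_X)\otimes H^1(X,\cO_X)\big)^{\oplus n}.$$
The miniversal deformation spaces of $X$ and $X[n]$ are isomorphic if and only if the second summand vanishes.
\end{theoremn}

In Section \ref{Skur} we describe, over the complex numbers, which of the additional first order deformations extend to higher order.

\begin{theoremn}
Let $X$ be a smooth complex projective variety of dimension at least two, with Kodaira--Spencer algebra $A^{0,*}(X,T_X)$, and let $n\geq 3$. Then the Kuranishi space of $X[n]$ is that of the differential graded Lie algebra $H^*(X^n,\cO_{X^n})\otimes A^{0,*}(X,T_X)$.

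If $X$ has trivial canonical bundle then $X[n]$ is unobstructed. If $H^1(X,\cO_X)\neq 0$ and the Lie algebra $H^0(X,T_X)$ is not abelian then $X[n]$ is obstructed.
\end{theoremn}

For $n=2$, and in positive characteristic, we do not compute the obstructions to the additional deformations.

Finally, in Section \ref{Slin} we consider linear arrangements. In Theorem \ref{matroid} we identify the deformations of a wonderful model of a hyperplane arrangement with those of the arrangement as a realization of its matroid, and we deduce that the maximal models of binary matroids of rank at least four are rigid.

\section{Preliminaries on wonderful compactifications}
We work over an algebraically closed field $K$. Varieties are irreducible, $Y$ is a smooth variety, and $N_G$ is the normal bundle of a smooth subvariety $G$ in the ambient variety. Smooth subvarieties \emph{meet transversally} if their conormal spaces are linearly independent at every common point; this includes the case of empty intersection.

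\begin{Definition}
An \emph{arrangement} is a finite set $\mathcal{S}$ of smooth closed subvarieties of $Y$, different from $Y$, such that the scheme-theoretic intersection of two members is either empty or a member. A subset $\cG\subseteq\mathcal{S}$ is a \emph{building set} if, for every $S\in\mathcal{S}$, the minimal members of $\cG$ containing $S$ meet transversally and have intersection $S$. They are called the \emph{factors} of $S$. The \emph{wonderful compactification} $Y_{\cG}$ is the closure of $Y\setminus\bigcup_{G\in\cG}G$ in $Y\times\prod_{G\in\cG}\Bl_GY$.
\end{Definition}

The arrangement is recovered from $\cG$ by taking all non-empty intersections, so we will usually omit it. We write $\cG_2$ for the set of members of $\cG$ of codimension at least two.

\begin{Lemma}\label{build}
Let $\cG$ be a building set.
\begin{itemize}
\item[(i)] If $Z\in\cG$ is minimal, every $G\in\cG$ either contains $Z$ or meets it transversally.
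\item[(ii)] $\cG_2$ is a building set, and $Y_{\cG_2}=Y_{\cG}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Suppose that $S=Z\cap G$ is non-empty and $Z\not\subseteq G$. Then $Z$ is a factor of $S$, and $G$ contains a different factor. These two factors are transversal along $S$, and hence so are $Z$ and $G$.

Now let $S$ be a non-empty intersection of members of $\cG_2$. Each of them contains a factor of $S$, so $S$ is the intersection of its factors of codimension at least two. By transversality no factor is redundant. Thus all the factors of $S$ lie in $\cG_2$. The last assertion holds because blowing up a divisor has no effect.
\end{proof}

\subsection{Li's blow-up construction}
We will use the following description of $Y_{\cG}$ from \cite[Theorems 1.2, 1.3 and Proposition 2.8]{Li}.

\begin{Construction}\label{step}
Assume $\cG_2\neq\emptyset$ and let $Z\in\cG$ have the smallest dimension. Let $\epsilon:Y'\to Y$ be the blow-up of $Z$, with exceptional divisor $E$. For $G\in\cG\setminus\{Z\}$ let $G'=\Bl_{Z\cap G}G$ be the strict transform. Then
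$$\cG'=\{E\}\cup\{G' : G\in\cG\setminus\{Z\}\}$$
is a building set in $Y'$, and $Y'_{\cG'}=Y_{\cG}$. After $|\cG_2|$ such steps we reach $\pi:Y_{\cG}\to Y$, and the building set consists of smooth divisors $D_G$, $G\in\cG$, whose sum $D$ has simple normal crossings.
\end{Construction}

Note that $G'\subseteq H'$ if and only if $G\subseteq H$, and that there are no inclusions between $E$ and the other members of $\cG'$.

\begin{Lemma}\label{exc}
If $G\in\cG_2$ then $R\pi_*\cO_{D_G}(D_G)=0$.
\end{Lemma}
\begin{proof}
The exceptional divisor $E$ created when the transform of $G$ is blown up is a projective bundle with positive dimensional fibers, on which $\cO_E(E)$ has degree $-1$. So $R\epsilon_*\cO_E(E)=0$. No later center is contained in the transform of $E$, so it meets this transform transversally by Lemma \ref{build}. Therefore $D_G$ is the total transform of $E$, and $D_G\to E$ is a composition of blow-ups with smooth centers. We conclude by the projection formula.
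\end{proof}

\subsection{Deformations and blow-downs}
Fix a complete noetherian local ring $\Lambda$ with residue field $K$, for instance $K$ itself or, in positive characteristic, the ring of Witt vectors. Deformations are flat, and are taken over Artinian local $\Lambda$-algebras $A$ with residue field $K$. A smooth proper variety $W$ is \emph{rigid} if $H^1(W,T_W)=0$.

\begin{Definition}
We denote by $\Def_{(Y,\cG)}(A)$ the groupoid of deformations $Y_A$ of $Y$ equipped with closed subschemes $G_A\subset Y_A$ deforming the members $G\in\cG$, such that $G_A\subseteq H_A$ whenever $G\subseteq H$. For the building set $\{D_G\}$ we write $\Def_{(Y_{\cG},D)}$.
\end{Definition}

We will use repeatedly the following consequence of Nakayama's lemma.
\begin{itemize}
\item[$(*)$] A morphism of flat $A$-schemes which is an isomorphism, or a closed embedding, on the closed fibers has the same property. In particular, two nested flat closed subschemes with the same closed fiber coincide.
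\end{itemize}
The next lemma is well known; see \cite{CvS} and \cite[Section 2]{LS}.

\begin{Lemma}\label{down}
Let $f:P\to Q$ be a proper morphism of varieties with $Rf_*\cO_P=\cO_Q$, and let $P_A$ be a deformation of $P$. Then $Q_A=(Q,f_*\cO_{P_A})$ is a deformation of $Q$, and its formation commutes with base change in $A$.
\end{Lemma}

We call $Q_A$ the \emph{blow-down} of $P_A$. We will also need a variant of the standard smoothness criterion for morphisms of deformation functors \cite{Man}.

\begin{Lemma}\label{crit}
Let $Y$ be smooth and proper, and let $F\xrightarrow{u}F'\xrightarrow{v}\Def_Y$ be morphisms of functors of Artin rings satisfying Schlessinger's conditions for the existence of a hull. Assume that
\begin{itemize}
\item[-] the tangent spaces of $F$ and $F'$ have the same dimension, and $vu$ is injective on tangent spaces;
\item[-] $F$ has a complete obstruction space which injects into $H^2(Y,T_Y)$, compatibly with $vu$.
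\end{itemize}
Then $u$ induces an isomorphism of hulls.
\end{Lemma}
\begin{proof}
The tangent map of $u$ is bijective, so it suffices to show that $u$ is smooth. Let $A'\to A$ be a small extension, let $x\in F(A)$, and let $y'\in F'(A')$ lift $u(x)$. Then $v(y')$ lifts $vu(x)$, so the obstruction of $x$ vanishes and $x$ has a lifting $x'$. The tangent space of $F'$ acts transitively on the liftings of $u(x)$. Hence we can correct $x'$ by a tangent vector of $F$ so that $u(x')=y'$.
\end{proof}

\section{On the deformations of $Y_{\cG}$}
We compare the deformations of $(Y,\cG)$ and $(Y',\cG')$ in Construction \ref{step}. The inclusions $Z\subset G$ are no longer inclusions in $\cG'$, and we have to recover them from the transversal intersections $G'\cap E$.

\begin{Theorem}\label{defthm}
For any building set $\cG$ there are equivalences
$$\Def_{(Y_{\cG},D)}\simeq\Def_{(Y,\cG)},\qquad \Def_{Y_{\cG}}\simeq\Def_{(Y,\cG_2)}.$$
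\end{Theorem}
\begin{proof}
For the first equivalence it is enough, by induction on $|\cG_2|$, to show that $\Def_{(Y,\cG)}\simeq\Def_{(Y',\cG')}$.

Let $(Y_A,\{G_A\})$ be a deformation of $(Y,\cG)$. All these schemes are smooth over $A$. So is $Z_A\cap G_A$: it equals $Z_A$ if $Z\subseteq G$, and otherwise the intersection is transversal on the closed fiber by Lemma \ref{build}. Therefore $\Bl_{Z_A}Y_A$, its exceptional divisor, and the strict transforms $\Bl_{Z_A\cap G_A}G_A$ are smooth over $A$, and their formation commutes with base change. Strict transforms preserve inclusions, so we get a functor
$$b:\Def_{(Y,\cG)}\longrightarrow\Def_{(Y',\cG')}.$$

Conversely, let $(Y'_A,E_A,\{G'_A\})$ be a deformation of $(Y',\cG')$. The morphisms $Y'\to Y$, $E\to Z$ and $G'\to G$ satisfy the hypothesis of Lemma \ref{down}. Let $Y_A$, $Z_A$ and $G_A$ be the blow-downs. By $(*)$ the natural maps $Z_A\to Y_A$ and $G_A\to Y_A$ are closed embeddings. The ideal of $G_A$ is the kernel of $\cO_{Y_A}\to\epsilon_*\cO_{G'_A}$, so $G'_A\subseteq H'_A$ implies $G_A\subseteq H_A$.

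Suppose that $Z\subsetneq G$. The intersection $G'\cap E$ is transversal, so $G'_A\cap E_A$ is flat over $A$. Moreover $G'\cap E\to Z$ is a projective bundle. Thus $G'_A\cap E_A$ blows down to a deformation of $Z$ contained in both $Z_A$ and $G_A$. By $(*)$ this deformation is $Z_A$, and hence $Z_A\subseteq G_A$. This defines a functor
$$c:\Def_{(Y',\cG')}\longrightarrow\Def_{(Y,\cG)}.$$

By $(*)$, blowing up and then blowing down returns $Y_A$, $Z_A$ and the $G_A$. So $c\circ b\cong\mathrm{id}$.

Now start from $(Y'_A,E_A,\{G'_A\})$. The ideal of $Z_A$ is $I=\epsilon_*\cO(-E_A)$. The map $\epsilon^*I\to\cO(-E_A)$ is surjective, because it is so on the closed fiber. The universal property of the blow-up gives a morphism $Y'_A\to\Bl_{Z_A}Y_A$, which is an isomorphism by $(*)$ and carries $E_A$ to the exceptional divisor. Since $E_A$ restricts to a Cartier divisor on $G'_A$, the morphism $G'_A\to G_A$ factors through $\Bl_{Z_A\cap G_A}G_A$. So $G'_A$ is contained in the strict transform of $G_A$, and it equals it by $(*)$. Hence $b\circ c\cong\mathrm{id}$.

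For the second equivalence we may assume $\cG=\cG_2$, by Lemma \ref{build}. Then Lemma \ref{exc} gives $H^0(D_G,N_{D_G})=H^1(D_G,N_{D_G})=0$ for every $G$. So $D_G$ extends uniquely to any deformation of $Y_{\cG}$, and forgetting $D$ is an equivalence.
\end{proof}

\subsection{The direct image of the tangent bundle}
Let $\cC_{\cG}$ be the complex of coherent sheaves on $Y$ with terms
$$\cC^0_{\cG}=T_Y,\qquad \cC^j_{\cG}=\bigoplus_{G_1\supsetneq\dots\supsetneq G_j}N_{G_1}|_{G_j}\quad (j\geq 1),$$
where the sum runs over chains in $\cG$. We regard $T_Y$ as the term of the empty chain. The differential is
$$(d\alpha)_{G_1,\dots,G_{j+1}}=\sum_{a=1}^{j+1}(-1)^a\,\alpha_{G_1,\dots,\widehat{G_a},\dots,G_{j+1}},$$
where each summand is sent to $N_{G_1}|_{G_{j+1}}$ by restriction and projection.

\begin{Theorem}\label{cxthm}
In the derived category of $Y$ we have
$$R\pi_*T_{Y_{\cG}}(-\log D)\cong\cC_{\cG},\qquad R\pi_*T_{Y_{\cG}}\cong\cC_{\cG_2}.$$
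\end{Theorem}
\begin{proof}
The exact sequence
\begin{equation}\label{logseq}
0\to T_{Y_{\cG}}(-\log D)\to T_{Y_{\cG}}\to\bigoplus_{G\in\cG}\cO_{D_G}(D_G)\to 0
\end{equation}
proves the first formula when $\cG$ consists of divisors. By induction it is then enough to show that $R\epsilon_*\cC_{\cG'}\cong\cC_{\cG}$ in Construction \ref{step}.

Since $Z$ is minimal, it can only occur at the end of a chain. Hence $\cC_{\cG}$ is, up to shift and signs, the cone of the restriction map from the terms indexed by chains without $Z$ to the terms indexed by chains ending in $Z$. This map is surjective in each degree. So $\cC_{\cG}$ is quasi-isomorphic to its kernel $\cK$. We have $\cK^0=\ker(T_Y\to N_Z)$, and the term of $\cK$ indexed by a chain $G_1\supsetneq\dots\supsetneq G_j$ in $\cG\setminus\{Z\}$ is
$$I_{Z/G_j}\otimes N_{G_1}|_{G_j}\ \text{ if } Z\subset G_j,\qquad N_{G_1}|_{G_j}\ \text{ otherwise}.$$
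In the same way, since the only chain involving $E$ is $E$ itself, $\cC_{\cG'}$ is quasi-isomorphic to the complex $\cK'$ with $\cK'^0=T_{Y'}(-\log E)$ and with further terms $N_{G'_1}|_{G'_j}$, indexed by the same chains as those of $\cK$.

We claim that the terms of $\cK'$ have no higher direct images, and that $d\epsilon$ identifies their direct images with the terms of $\cK$. As $d\epsilon$ commutes with restrictions and projections, this will give $R\epsilon_*\cK'\cong\cK$.

In degree zero we use the exact sequence
$$0\to T_{Y'}(-\log E)\xrightarrow{d\epsilon}\epsilon^*T_Y\to(\epsilon|_E)^*N_Z\to 0.$$
To check it, let $y_1=\dots=y_c=0$ define $Z$ and consider the chart $y_1=t$, $y_i=tu_i$. The fields $t\partial_t,\partial_{u_2},\dots,\partial_{u_c}$ span the same module as $t\partial_{y_1},\dots,t\partial_{y_c}$. Applying $R\epsilon_*$ to the sequence gives $R\epsilon_*\cK'^0=\cK^0$.

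For $H\in\cG\setminus\{Z\}$ the ideal $I_H\cO_{Y'}$ equals $I_{H'}\cO_{Y'}(-E)$ if $Z\subset H$, and $I_{H'}$ otherwise. So $d\epsilon$ identifies $N_{H'}$ with $\epsilon^*N_H(-E)$ in the first case and with $\epsilon^*N_H$ in the second. For a non-empty chain there are three possibilities.
\begin{itemize}
\item[-] If $Z\subset G_j$, the claim follows from $R\epsilon_*\cO_{G'_j}(-E)=I_{Z/G_j}$.
\item[-] If $Z\not\subset G_1$, it follows from $R\epsilon_*\cO_{G'_j}=\cO_{G_j}$.
\item[-] If $Z\subset G_1$ and $Z\not\subset G_j$, then $Z$ and $G_j$ meet transversally and both lie in the smooth subvariety $G_1\neq Y$. Hence they are disjoint, and $\epsilon$ is an isomorphism over a neighborhood of $G_j$.
\end{itemize}
This proves the first formula. The second follows from the first, applied to $\cG_2$, together with (\ref{logseq}) and Lemma \ref{exc}.
\end{proof}

\section{Fulton--MacPherson spaces}
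Let $X$ be a smooth projective variety of positive dimension, let $n\geq 2$, and let $Y=X^n$, with projections $p_1,\dots,p_n$. For a non-empty $J\subseteq\{1,\dots,n\}$ let $\Delta_J\subseteq Y$ be the locus where the coordinates indexed by $J$ agree. The diagonals $\Delta_J$ with $|J|\geq 2$ form a building set $\cG$, and $Y_{\cG}=X[n]$ \cite[Section 4]{Li}. If $\dim X\geq 2$ then $\cG=\cG_2$.

Let $p_0:X\times Y\to X$ and $q:X\times Y\to Y$ be the projections. Let $\Gamma_i\subset X\times Y$ be the graph of $p_i$, and set
$$\Gamma=\Gamma_1\cup\dots\cup\Gamma_n,\qquad \Gamma_J=\bigcap_{i\in J}\Gamma_i,$$
with their reduced structures.

\begin{Proposition}\label{fmsheaf}
We have $R\pi_*T_{X[n]}(-\log D)\cong q_*(p_0^*T_X|_{\Gamma})$.
\end{Proposition}
\begin{proof}
Consider the complex with terms
$$\mathcal{M}^j=\bigoplus_{\emptyset\neq J_0\subsetneq\dots\subsetneq J_j}\cO_{\Gamma_{J_j}}$$
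and the usual alternating differential. We first check that it resolves $\cO_\Gamma$. \'Etale locally the $\Gamma_i$ are coordinate subspaces defined by disjoint sets of coordinates, and the complex splits according to monomials. For a monomial $m$ let $S$ be the set of indices $i$ such that $m$ does not vanish on $\Gamma_i$. The summand of $m$ is the cochain complex of the poset of non-empty subsets of $S$. If $S=\emptyset$ it is zero. Otherwise the poset has a maximum, so the cohomology is $K$ in degree zero. The monomials with $S\neq\emptyset$ form a basis of $\cO_\Gamma$, as required.

The morphism $q$ is finite on $\Gamma$ and maps $\Gamma_J$ isomorphically onto $\Delta_J$. So $q_*(p_0^*T_X|_\Gamma)$ is resolved by the complex $\mathcal{N}$ with terms
$$\mathcal{N}^j=\bigoplus_{\emptyset\neq J_0\subsetneq\dots\subsetneq J_j}T_{J_j},$$
where $T_J=p_i^*T_X|_{\Delta_J}$ for any $i\in J$.

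Now $T_Y=\bigoplus_iT_{\{i\}}$, and for $I\subseteq J$ with $|I|\geq 2$ there is an exact sequence
\begin{equation}\label{diag}
0\to T_J\to\bigoplus_{i\in I}T_J\to N_{\Delta_I}|_{\Delta_J}\to 0,
\end{equation}
whose first map is the diagonal. We define a surjection $\mathcal{N}\to\cC_{\cG}$ as follows. It is zero on the chains with $|J_0|\geq 2$, and it is the identity on $\bigoplus_iT_{\{i\}}$. For a fixed chain $J_1\subsetneq\dots\subsetneq J_j$ with $|J_1|\geq 2$, it sends the sum of the terms indexed by $\{i\}\subsetneq J_1\subsetneq\dots\subsetneq J_j$, $i\in J_1$, onto $N_{\Delta_{J_1}}|_{\Delta_{J_j}}$ by (\ref{diag}).

This is a morphism of complexes, because the part of the differential of $\mathcal{N}$ which omits a singleton $J_0$ takes values in the diagonal. Its kernel contains two copies of $T_{J_j}$ for each chain $J_1\subsetneq\dots\subsetneq J_j$ with $|J_1|\geq 2$: the term of this chain in degree $j-1$, and the diagonal in degree $j$. Modulo longer chains, the differential maps the first copy isomorphically onto the second. So the kernel is acyclic, and we conclude by Theorem \ref{cxthm}.
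\end{proof}

Set $H=H^*(X,\cO_X)$ and $H_+=H^{>0}(X,\cO_X)$.

\begin{Theorem}\label{fmcoh}
There is an isomorphism of graded vector spaces
$$H^*(X[n],T_{X[n]}(-\log D))\cong H^*(X,T_X)\otimes\big(H^{\otimes n}/H_+^{\otimes n}\big).$$
If $\dim X\geq 2$, the left hand side equals $H^*(X[n],T_{X[n]})$. Furthermore, the map
$$\mu:H^*(Y,\cO_Y)\otimes H^*(X,T_X)\longrightarrow H^*(Y,T_Y),\qquad a\otimes\xi\longmapsto a\cup\sum_{i=1}^np_i^*\xi,$$
is injective in degrees less than $n$.
\end{Theorem}
\begin{proof}
Let $p:X\times X\to X$ be the first projection, let $I_\Delta$ be the ideal of the diagonal, and put $\mathcal{I}=Rp_*I_\Delta$. Restriction to the diagonal gives a triangle
$$\mathcal{I}\longrightarrow H\otimes\cO_X\longrightarrow\cO_X,$$
which is split by $1\in H$. Therefore $H\otimes\cO_X=\cO_X\oplus\mathcal{I}$ and $\mathcal{I}\cong H_+\otimes\cO_X$.

The variety $X\times Y$ is the $n$-fold fiber product of $p$. The sheaf $I_\Delta$ is flat over $X$, and the local description in the proof of Proposition \ref{fmsheaf} shows that $I_\Gamma$ is the tensor product of its $n$ pull-backs. By the K\"unneth formula $Rp_{0*}I_\Gamma\to Rp_{0*}\cO_{X\times Y}$ is the inclusion of the direct summand
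\begin{equation}\label{summand}
\mathcal{I}^{\otimes n}\subset(\cO_X\oplus\mathcal{I})^{\otimes n}.
\end{equation}
Hence $Rp_{0*}\cO_\Gamma\cong(H^{\otimes n}/H_+^{\otimes n})\otimes\cO_X$. The first assertion now follows from Proposition \ref{fmsheaf} and the projection formula, and the second from Theorem \ref{cxthm}.

The source of $\mu$ is $H^*(X\times Y,p_0^*T_X)$, and the $i$-th component of $\mu$ is the restriction to $\Gamma_i\cong Y$. In terms of (\ref{summand}), this restriction is the projection killing the summands whose $i$-th factor is $\mathcal{I}$. Thus
$$\ker\mu=H^*(X,T_X\otimes\mathcal{I}^{\otimes n})\cong H^*(X,T_X)\otimes H_+^{\otimes n},$$
which is concentrated in degrees at least $n$.
\end{proof}

\begin{Corollary}\label{fmsame}
Assume $\dim X\geq 2$. Then $H^0(X[n],T_{X[n]})\cong H^0(X,T_X)$ and
$$H^1(X[n],T_{X[n]})\cong H^1(X,T_X)\oplus\big(H^0(X,T_X)\otimes H^1(X,\cO_X)\big)^{\oplus n}.$$
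The functors $\Def_X$ and $\Def_{X[n]}$ have isomorphic hulls if and only if $H^0(X,T_X)=0$ or $H^1(X,\cO_X)=0$.
\end{Corollary}
\begin{proof}
The two formulas are the degree zero and degree one parts of Theorem \ref{fmcoh}, and the second shows that the condition is necessary.

A deformation $X_A$ of $X$ gives the deformation $X_A^n$ of $Y$, together with its diagonals. By Theorem \ref{defthm} we obtain morphisms $\Def_X\to\Def_{X[n]}\to\Def_Y$. Their composition acts on tangent and obstruction spaces by $\xi\mapsto\sum_ip_i^*\xi$, which is injective by the K\"unneth formula. If the condition holds, Lemma \ref{crit} applies.
\end{proof}

\subsection{The Kuranishi space of $X[n]$}\label{Skur}
Here $K=\Lambda=\mathbb{C}$, and we identify algebraic and analytic infinitesimal deformations by GAGA. We refer to \cite{GM} and \cite{Man} for the following facts. A differential graded Lie algebra $L$ has a deformation functor $\Def_L$, given by Maurer--Cartan elements modulo gauge equivalence. Its tangent space is $H^1(L)$, the space $H^2(L)$ is a complete obstruction space, and both are functorial in $L$. Quasi-isomorphic algebras have isomorphic functors. For $L=A^{0,*}(Y,T_Y)$ we get $\Def_Y$: a Maurer--Cartan element $\phi$ corresponds to the sheaf of smooth $A$-valued functions annihilated by $\bar\partial+\phi\lrcorner\,\partial$. The Kuranishi space is the analytic germ whose completion is the hull.

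We identify $H_Y=H^*(Y,\cO_Y)$ with the algebra of complex conjugates of holomorphic forms on $Y$. By Hodge theory these forms are annihilated by both $\partial$ and $\bar\partial$.

\begin{Theorem}\label{kur}
If $\dim X\geq 2$ and $n\geq 3$, the Kuranishi space of $X[n]$ is isomorphic to that of the differential graded Lie algebra
$$L=H_Y\otimes A^{0,*}(X,T_X),$$
whose differential and bracket are extended $H_Y$-linearly.
\end{Theorem}
\begin{proof}
Consider the map
$$f:L\longrightarrow A^{0,*}(Y,T_Y),\qquad f(a\otimes\xi)=a\wedge\sum_{i=1}^np_i^*\xi.$$
The map $\xi\mapsto\sum_ip_i^*\xi$ preserves differentials and brackets. The bracket involves only holomorphic derivatives of the coefficients, and $\partial a=\bar\partial a=0$. Hence $f$ is a morphism of differential graded Lie algebras. On cohomology it is the map $\mu$ of Theorem \ref{fmcoh}.

Each diagonal $\Delta_J$ is again a power of $X$. The same formula, with $a$ restricted to $\Delta_J$ and the sum taken over the factors of $\Delta_J$, defines a morphism $f_J:L\to A^{0,*}(\Delta_J,T_{\Delta_J})$. For $|J|=1$ this is $f$. If $I\subseteq J$, $\phi\in L$ and $w$ is a local smooth function on $\Delta_I$, the chain rule gives
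$$\big(f_I(\phi)\lrcorner\,\partial w\big)|_{\Delta_J}=f_J(\phi)\lrcorner\,\partial\big(w|_{\Delta_J}\big).$$
So a Maurer--Cartan element of $L$ over $A$ gives deformations of $Y$ and of all the $\Delta_J$, and restriction of functions defines compatible morphisms between them. These are closed embeddings by $(*)$. The same identity for $\phi$ of degree zero shows that gauge equivalent elements give isomorphic deformations of $(Y,\cG)$. By Theorem \ref{defthm} we obtain morphisms
$$\Def_L\longrightarrow\Def_{X[n]}\longrightarrow\Def_Y$$
whose composition is induced by $f$.

Since $n\geq 3$, Theorem \ref{fmcoh} shows that $f$ is injective on $H^1$ and $H^2$, and that $H^1(L)$ and $H^1(X[n],T_{X[n]})$ have the same dimension. By Lemma \ref{crit} the hulls are isomorphic. Analytic germs with isomorphic completions are isomorphic, by Artin approximation.
\end{proof}

\begin{Corollary}
Assume $\dim X\geq 2$ and $n\geq 3$.
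\begin{itemize}
\item[(i)] If $X$ has trivial canonical bundle, then $X[n]$ is unobstructed.
\item[(ii)] If $H^1(X,\cO_X)\neq 0$ and $H^0(X,T_X)$ is not abelian, then $X[n]$ is obstructed.
\end{itemize}
\end{Corollary}
\begin{proof}
In the first case $A^{0,*}(X,T_X)$ is quasi-isomorphic to an algebra with zero bracket. This is the form of the Bogomolov--Tian--Todorov theorem proved in \cite{GM}; see also \cite{Man}. The property is preserved by tensoring with $H_Y$.

In the second case choose $0\neq a\in H^1(X,\cO_X)$ and vector fields with $[\theta_1,\theta_2]\neq 0$. For $\phi=p_1^*a\otimes\theta_1+p_2^*a\otimes\theta_2$ the primary obstruction is
$$\tfrac12[\phi,\phi]=(p_1^*a\wedge p_2^*a)\otimes[\theta_1,\theta_2],$$
which is non-zero in $H^2(L)$.
\end{proof}

\begin{Example}
Let $X=\PP^1\times C$, where $C$ is a curve of genus $g\geq 2$, and let $n\geq 3$. The surface $X$ is unobstructed, since $H^2(X,T_X)=0$. Choose a subspace $U\subset A^{0,1}(C,T_C)$ mapping isomorphically onto $H^1(C,T_C)$. Then
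$$U\oplus\big(H^*(C,\cO_C)\otimes\mathfrak{sl}_2\big)\subset A^{0,*}(X,T_X)$$
is a quasi-isomorphic subalgebra with zero differential, in which $U$ is central. By Theorem \ref{kur} the Kuranishi space of $X[n]$ is the germ at the origin of $\mathbb{C}^{3g-3}\times Q$, where $Q\subset H^1(C^{n+1},\cO)\otimes\mathfrak{sl}_2$ is defined by $[\phi,\phi]=0$. Explicitly,
$$Q=\big\{(u_{i\alpha})_{0\leq i\leq n,\ 1\leq\alpha\leq g}\in\mathfrak{sl}_2^{\oplus(n+1)g}\ :\ [u_{i\alpha},u_{j\beta}]=0\text{ for all }i\neq j\text{ and all }\alpha,\beta\big\}.$$
Commuting elements of $\mathfrak{sl}_2$ are linearly dependent. So at a point of $Q$ either at most one block $(u_{i\alpha})_\alpha$ is non-zero, or all the $u_{i\alpha}$ lie on a line. Thus $Q$ has $n+2$ irreducible components: $n+1$ linear spaces of dimension $3g$, and a cone of dimension $(n+1)g+2$.
\end{Example}

\section{Linear arrangements and their matroids}\label{Slin}
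We return to an arbitrary $K$ and $\Lambda$. Let $V=K^r$, and identify a non-zero subspace of $V$ with the corresponding linear subspace of $Y=\PP(V)$. For $H\subseteq G$ we have $N_G|_H=(V/G)\otimes\cO_H(1)$. So the terms of $\cC_{\cG}$ have no higher cohomology, and Theorem \ref{cxthm} takes the following form.

\begin{Corollary}
If $\cG$ is a building set of linear subspaces, the groups $H^i(Y_{\cG},T_{Y_{\cG}})$ are the cohomology groups of the complex of finite dimensional vector spaces
$$\mathfrak{pgl}(V)\longrightarrow\bigoplus_{G}\Hom(G,V/G)\longrightarrow\bigoplus_{G_1\supsetneq G_2}\Hom(G_2,V/G_1)\longrightarrow\cdots,$$
indexed by the chains in $\cG_2$.
\end{Corollary}

Now let $\cA=(H_1,\dots,H_N)$ be distinct hyperplanes of $\PP(V)$ with empty intersection. Their non-empty intersections, the \emph{flats}, form an arrangement. Every building set of this arrangement contains the $H_i$, and the set of all flats defines the \emph{maximal model}.

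Let $R\subset(\check{\PP}^{r-1}_\Lambda)^N$ be the closed subscheme cut out by those $r\times r$ determinants which vanish at $\cA$. Near $\cA$ it is the realization scheme of the matroid of $\cA$. Let $\Def_{\cA}(A)$ be the groupoid of $A$-points of $R$ lifting $\cA$, with morphisms given by the kernel of $PGL_r(A)\to PGL_r(K)$.

\begin{Theorem}\label{matroid}
For any building set $\cG$ of the flats of $\cA$ we have $\Def_{(Y_{\cG},D)}\simeq\Def_{\cA}$. If $r\geq 4$ and $W$ is the maximal model, then $\Def_W\simeq\Def_{\cA}$.
\end{Theorem}
\begin{proof}
Deformations of $\PP(V)$ are trivial, and embedded deformations of linear subspaces are linear. So a deformation of $(Y,\cG)$ is a collection of direct summands $G_A\subset A^r$ which lift the $G\in\cG$ and preserve inclusions.

Take such a collection, and suppose that $r$ of the hyperplanes have a non-empty intersection $S$. The deformations of the factors of $S$ meet transversally, hence in a non-zero direct summand $S_A$. Each of the $r$ hyperplanes contains a factor of $S$, so its deformation contains $S_A$. Thus their determinant vanishes, and $(H_{i,A})$ is a point of $R$.

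Conversely, let $(H_{i,A})\in R(A)$ have equations $\ell_i$, and let $G$ be a flat. Choose a minimal set $B_G$ of hyperplanes cutting out $G$, and extend it to a set $B$ of $r$ independent hyperplanes. If $G\subseteq H_i$, Cramer's rule and the equations of $R$ show that the coordinates of $\ell_i$ in the basis $B$ vanish outside $B_G$. So $G_A=\bigcap_{H_i\supseteq G}H_{i,A}$ is a direct summand lifting $G$. These liftings preserve inclusions, and by $(*)$ they are the only ones compatible with the $H_{i,A}$. The first assertion now follows from Theorem \ref{defthm}.

For the second assertion let $\cG$ be the set of all flats. We must show that a deformation of $(Y,\cG_2)$ extends uniquely to each hyperplane $H$ of $\cA$. We count dimensions in $V$. The flats of dimension $r-2$ in $H$ have zero intersection, and any two of them meet in a flat of dimension $r-3\geq 1$. Choose three of them, $F_1,F_2,F_3$, whose intersection has dimension $r-4$.

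Both $F_{1,A}$ and $F_{2,A}$ contain $(F_1\cap F_2)_A$. Hence $H_A=F_{1,A}+F_{2,A}$ is a direct summand lifting $H$, and it is the only possible choice. If $F\subset H$ is a flat of dimension $r-2$, different from $F_i$ and $F_j$ and such that $F\cap F_i\neq F\cap F_j$, then
$$F_A=(F\cap F_i)_A+(F\cap F_j)_A\subseteq F_{i,A}+F_{j,A}.$$
Taking $F=F_3$ and $\{i,j\}=\{1,2\}$ we get $F_{3,A}\subset H_A$. For any other $F$ the three subspaces $F\cap F_i$ cannot all coincide, since they have dimension $r-3$. So $F_A\subset H_A$ as well. Every flat strictly contained in $H$ lies in one of dimension $r-2$, so all the inclusions are preserved.
\end{proof}

\begin{Corollary}
If $r\geq 4$ and the matroid of $\cA$ is binary, for instance graphic or regular, then the maximal model of $\cA$ is rigid.
\end{Corollary}
\begin{proof}
We apply the argument of Brylawski and Lucas \cite{BL} over $A=K[t]/(t^2)$. After a change of coordinates, a point of $R(A)$ lifting $\cA$ is given by a matrix $(I\mid P_A)$ lifting $(I\mid P)$. The entries of $P$ are maximal minors up to sign, so the zero entries of $P$ remain zero in $P_A$. Consider the bipartite graph on rows and columns whose edges are the non-zero entries. By rescaling we may assume that the entries of $P_A$ on a maximal spanning forest lie in $K$.

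Let $\Phi$ be the subgraph of all the entries lying in $K$, and suppose that some edge is not in $\Phi$. Choose such an edge whose endpoints are closest in $\Phi$. Together with a shortest path in $\Phi$ it forms a cycle without chords. The corresponding minor has exactly two non-zero terms, so it vanishes in the binary representation of the matroid, which has the same zero pattern. Hence it vanishes for $P$ and for $P_A$. This forces the chosen entry to lie in $K$, a contradiction. So $P_A=P$, and we conclude by Theorem \ref{matroid}.
\end{proof}

\begin{Remark}
By \cite{Ka}, $\overline{M}_{0,n}$ is the wonderful compactification of the linear spans of subsets of $n-1$ general points in $\PP^{n-3}$. Any deformation of these points is projectively trivial, and it determines the deformations of their spans. So Theorem \ref{defthm} recovers the rigidity of $\overline{M}_{0,n}$ in every characteristic, proved in \cite{FM1}.
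\end{Remark}

\end{document}
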